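# Cramér expansions for Studentized U-statistics under a sharp kernel condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shao and Zhou proved a Cramér-type theorem for jackknife-Studentized U-statistics. It reaches $x\asymp n^{1/6}$ and requires the kernel to be dominated pointwise by its first projection. We allow the domination to fail by a term with tail $\exp(-ct^\alpha)$, and prove a skewness-corrected expansion for $x\le cn^{\alpha/2}$. This range is optimal for every $\alpha<1$. Under the Shao–Zhou kernel condition the expansion holds up to $c\sqrt n$, and with four moments its relative error vanishes for $x=o(n^{1/4})$. The lower bound needs no kernel condition. For the upper bound, we show that no finite number of moments can replace such a condition.

## 1. Results

Let $X_1,X_2,\dots$ be i.i.d., let $h$ be a symmetric non-degenerate kernel of degree $m\ge2$, and put $g(y)=Eh(y,X_2,\dots,X_m)$. We normalize so that $Eh=0$ and $Eg^2=1$.

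Write $U_n(f)$ for the average of $f$ over all $m$-subsets of $X_1,\dots,X_n$, and $U_n=U_n(h)$. Let $q_i$ be the average of $h$ over the subsets containing $X_i$. The Studentized U-statistic [1] is
$$T_n=\frac{\sqrt n\,U_n}{m\hat\sigma},\qquad \hat\sigma^2=\frac{n-1}{(n-m)^2}\sum_{i=1}^n(q_i-U_n)^2 .$$
We set $0/0=0$, and $y/0=\pm\infty$ according to the sign of $y\neq0$.

### Previous work

The best known result is the theorem of Shao and Zhou [13, Theorem 3.1], which they deduce from a general bound for self-normalized processes. Suppose that $E|g|^p<\infty$ for some $2<p\le3$ and that
$$|h(x_1,\dots,x_m)|\le K\Big(1+\sum_j|g(x_j)|\Big).\tag{1}$$
For a fixed kernel and law, their theorem says
$$\frac{P(T_n\ge x)}{1-\Phi(x)}=1+O\Big(\frac{(1+x)^p}{n^{p/2-1}}\Big),\qquad 0\le x\le cn^{1/2-1/p}.\tag{2}$$
Lai, Shao and Wang [10] had treated $m=2$ under (1). Earlier partial results are in [14, 15].

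Shao and Zhou ask whether (1) can be weakened, and suggest that it cannot be removed. Leung and Shao [12] describe (2) as the state of the art. The two-sample theory [2] and the recent high-dimensional theory [17] still assume (1) or its analogue.

Skewness corrections are known for self-normalized sums [7, 16] and for certain standardized U-statistics [6]. For $T_n$, Helmers [8] gives an Edgeworth expansion, which controls only the absolute error.

### New results

For $0<\alpha\le1$, consider the condition that, for some $H\ge0$,
$$|h(x_1,\dots,x_m)|\le K\sum_j|g(x_j)|+H(x_1,\dots,x_m),\qquad E\exp\{(H/K)^\alpha\}\le2.\tag{K$_\alpha$}$$
Condition (1) is the case of bounded $H$. Under $(\mathrm K_\alpha)$, $E|h|^p$ is finite if and only if $E|g|^p$ is.

Let $2<p\le4$ and $\eta=E[g(X_1)g(X_2)h(X_1,\dots,X_m)]$. Put $\kappa=\frac13Eg^3+\frac{m-1}2\eta$ if $p>3$, and $\kappa=0$ if $p\le 3$. Define $\Lambda_n$ and $\mathcal E_n$ by
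$$\frac{P(T_n\ge x)}{1-\Phi(x)}=\exp\Big\{-\frac{\kappa x^3}{\sqrt n}+\Lambda_n(x)\Big\},\qquad 
\mathcal E_n(x)=\frac{(1+x)^p}{n^{p/2-1}}+\frac{1+x}{\sqrt n}.$$

**Theorem 1.** *Let $2<p\le4$ and $E|h|^p\le K$. There are $c_*,C>0$, depending only on $m,p,K$ and, in (b), on $\alpha$, such that for $x\ge0$:*

*(a) $\Lambda_n(x)\ge-C\mathcal E_n(x)$ whenever $1+x\le c_*\sqrt n$.*

*(b) If $(\mathrm K_\alpha)$ holds, then $|\Lambda_n(x)|\le C\mathcal E_n(x)$ whenever $1+x\le c_*n^{\alpha/2}$.*

**Theorem 2.** *In each case below there are a fixed law and a fixed kernel of degree two with the stated properties, for all large $n$.*

*(a) Given $0<\alpha<1$: $g$ is bounded, $(\mathrm K_\alpha)$ holds, and $P(T_n\ge\sqrt n/3)\ge e^{-3n^\alpha}$.*

*(b) Given $k\ge2$: $g$ is bounded, $E|h|^k<\infty$, and $P(T_n\ge\sqrt n/3)\ge n^{-C}$.*

*(c) Given $k\ge2$ and $\gamma>1$: $|h(y,y')|\le C(|g(y)|^\gamma+|g(y')|^\gamma)$, $E|h|^k<\infty$, and $P(T_n\ge\sqrt n/3)\ge n^{-C}$.*

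These theorems improve on (2) as follows.

1. **A weaker hypothesis with the optimal exponent.** Conclusion (2) holds under $(\mathrm K_{1-2/p})$. Theorem 2(a) gives $P(T_n\ge x)\ge e^{-x^2/3}$ at $x=3n^{\alpha/2}$. So for $\alpha<1$ the range in Theorem 1(b) is optimal up to a constant, and no $\alpha<1-2/p$ suffices for (2).

2. **Beyond $n^{1/6}$.** Under (1) the expansion holds up to $c\sqrt n$. If $Eg^4<\infty$ and merely $(\mathrm K_{1/2})$ holds, then for $1+x\le cn^{1/4}$,
$$\frac{P(T_n\ge x)}{1-\Phi(x)}=e^{-\kappa x^3/\sqrt n}\Big\{1+O\Big(\frac{1+x}{\sqrt n}+\frac{(1+x)^4}n\Big)\Big\}.$$

3. **The question of Shao and Zhou.** Condition (1) can be dropped for the lower bound and weakened for the upper bound. It cannot be dropped for the upper bound, nor can $|g|$ be replaced by any higher power: in Theorem 2(b) and (c) the approximation already fails at $x=C'\sqrt{\log n}$.

4. **A question of Leung and Shao.** They ask in [12, Section 3] whether their nonuniform Berry–Esseen bound for $T_n$ can be made to decay exponentially in $x$, as it does for Student's statistic. Theorem 2(b) shows that it cannot.

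Condition (1) excludes even the sample covariance of two independent standard normal variables. There $h((s,t),(s',t'))=(s-s')(t-t')$ and $g(s,t)=st$, so (1) fails near the pairs $(s,0),(0,s)$ with $s$ large. This kernel satisfies $(\mathrm K_1)$. Unlike [13], we do not track how the constants depend on $K$.

### Method

Exponential tilting by $u-u^2/2$ is used in [9], and its combination with a randomized concentration inequality is due to [13]. The argument of [13] discards the event that the nonlinear remainder moves the exponent by more than a constant. We integrate over that event instead.

Two devices give the sharp range. We bound the Studentizer from below using a clipped test vector (Lemma 3). We also split $H$ into pieces, each of which has uniformly light tails in one variable (Lemma 7).

## 2. Reduction to a sum

Constants $c,C$ and $O(\cdot)$ depend only on the parameters listed in Theorem 1. We write $o(1)$ for a quantity that can be made uniformly as small as we wish by decreasing $c_*$. The constant $c_*$ is chosen last. A small $c_*$ forces $n$ to be large. The norm $\|\cdot\|_t$ is that of $L^t(P)$, and $|\cdot|$ is the Euclidean norm.

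Let $r=h-\sum_j g(x_j)$, so that $E[r\mid X_j]=0$ for each $j$. Let $\rho_i$ be the analogue of $q_i$ for $r$, and let $b=(n-1)/(n-m)$. Consider the rescaled jackknife pseudo-values
$$z_i=g(X_i)+b\rho_i-(b-1/m)U_n(r).$$
Direct calculation gives $\bar z=U_n/m$ and $z_i-\bar z=b(q_i-U_n)$. Hence $T_n$ is Student's statistic of $z_1,\dots,z_n$. With $T^*=\sum z_i/|z|$, the usual identity [5] gives
$$\{T_n\ge x\}=\{T^*\ge x^*\},\qquad x^*=x\sqrt{n/(n-1+x^2)} .$$
Replacing $x$ by $x^*$ changes $\log(1-\Phi(x))-\kappa x^3/\sqrt n$ by $O((1+x)^4/n)=O(\mathcal E_n(x))$. So it suffices to prove Theorem 1 for $T^*$.

Thresholds in $[0,1]$ are treated in Section 4. For $x\ge1$ put
$$\tau=x/\sqrt n,\qquad L=n\tau^p,\qquad \delta=\tau^{\min(p,3)-2},\qquad \mathcal E=L+\tau .$$
We repeatedly use
$$n^{-1/2}\le\tau\le\delta\le\mathcal E,\qquad x\delta\le\sqrt L=x\tau^{p/2-1}=o(x).$$

Define the following functions of one observation:
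$$u=\tau g,\qquad a=\max(-2,\min(u,2)),\qquad Y=u-au+a^2/2 .$$
Then $Y=u-u^2/2$ when $|u|\le2$. In all cases,
$$Y\le\min(1/2,\,2-|u|),\qquad |Y|\le3|u|.$$

Write $u_i=u(X_i)$, and similarly $a_i$ and $Y_i$. Put $v_i=\tau b\rho_i$, and let $\mathbf u,\mathbf a,\mathbf v$ be the corresponding vectors. Set
$$S=\sum Y_i,\qquad B_1=|\mathbf a|^2-x^2,\qquad B_2=\langle\mathbf a,\mathbf u\rangle-x^2,$$
$$D=\frac{n\tau}mU_n(r),\qquad B_3=\langle\mathbf a,\mathbf v\rangle,\qquad F=D-B_3 .$$
The statistics $D,B_3,F$ have the form $\frac{n\tau}mU_n(f)$, with respective kernels
$$f=r,\qquad f=br\sum_ja(x_j),\qquad f=r\Big(1-b\sum_ja(x_j)\Big).\tag{3}$$
In each case $|f|\le C|r|$.

**Lemma 3.**

*(a) If $\max_i|u_i|\le2$ and $S-x^2/2+F>2m\tau|D|+|\mathbf v|^2/2$, then $T^*\ge x$.*

*(b) If $T^*\ge x$ and $|B_1|\le x^2/2$, then*
$$S-x^2/2+F+2m\tau|D|+x^{-2}|B_1|(|B_2|+|B_3|)\ge0 .$$

*Proof.* We have $\tau z_i=u_i+v_i-(bm-1)D/n$. Therefore
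$$\tau\sum z_i=\sum u_i+D,\qquad \big|\,x|\tau z|-x|\mathbf u+\mathbf v|\,\big|\le2m\tau|D|.\tag{4}$$
For (a), use $\mathbf a=\mathbf u$ and $2x|\mathbf u+\mathbf v|\le x^2+|\mathbf u|^2+2B_3+|\mathbf v|^2$.

For (b), let $\gamma=x/|\mathbf a|=(1+B_1/x^2)^{-1/2}$. Then $\gamma\ge1-B_1/(2x^2)$ and $|\gamma-1|\le|B_1|/x^2$. By Cauchy–Schwarz,
$$x|\mathbf u+\mathbf v|\ge\gamma(x^2+B_2+B_3)\ge x^2-\frac{B_1}2+B_2+B_3-\frac{|B_1|(|B_2|+|B_3|)}{x^2}.$$
Combine this with (4) and the identity $S-x^2/2=\sum u_i-x^2+B_1/2-B_2$. ∎

## 3. Tilted measures

Let $\chi_+=1$ and $\chi_-=1\{|u|\le2\}$. For $0\le\theta\le2$, put $M_\pm(\theta)=E\chi_\pm e^{\theta Y}$. Under $Q_\theta^\pm$, the observations are i.i.d. with density $w=\chi_\pm e^{\theta Y}/M_\pm(\theta)$ with respect to their original law. In particular, $Q_0^+=P$.

Since $|\chi_\pm e^{\theta Y}-1|\le C|a|$, we have $M_\pm=1+O(\tau)$ and
$$w\le Ce^{-\theta|u|},\qquad |w-1|\le C(|a|+\tau).\tag{5}$$

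Put $\mu=-\frac{m-1}2\eta n\tau^3$ and $\Psi(t)=e^{t^2/2}(1-\Phi(t))$. For $t\ge1/2$ we have $\Psi(t)\asymp1/t$ and $|\Psi'(t)|\le C/t^2$.

**Lemma 4.** *Fix a sign and a shift $s\in[0,x\sqrt L]$. There is $\lambda=1+O(\delta+s/x^2)$ such that, under $Q=Q_\lambda^\pm$, the sum*
$$W=S-x^2/2+\mu-s$$
*has mean zero, variance $\sigma_W^2=x^2(1+O(\delta))$, and third-moment Lyapunov ratio $O(\delta/x)$. For every event $\mathcal A$,*
$$P(\mathcal A)\ge\Pi\,E_Q[e^{-\lambda W};\mathcal A],\qquad \log\Pi=-x^2/2-\kappa n\tau^3-s+O(L),\tag{6}$$
*with equality for the sign $+$. If $s=0$, then*
$$E_Q[e^{-\lambda W};W>0]=\Psi(x)(1+O(\delta)).\tag{7}$$

We call these measures $Q$ *central*. All estimates for them are uniform in $s$.

*Proof.* Let $\theta\in[1/2,2]$. Up to errors $O(\min(u^2,|u|^3))$, the functions $\chi e^{\theta Y}$, $\chi Ye^{\theta Y}$, $\chi Y^2e^{\theta Y}$ and $\chi|Y|^3e^{\theta Y}$ equal, respectively,
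$$1+\theta u+\tfrac12(\theta^2-\theta)u^2,\qquad u+(\theta-\tfrac12)u^2,\qquad u^2,\qquad0 .$$
The errors have expectation $O(\tau^2\delta)$. So $M=1+O(\tau^2)$, and $\psi=n\log M$ satisfies
$$\psi'(\theta)=x^2(\theta-\tfrac12+O(\delta)),\qquad \psi''(\theta)=x^2(1+O(\delta)).$$
Since $\mu=O(x^2\tau)$, the equation $\psi'(\lambda)=x^2/2-\mu+s$ has a solution of the stated form. The assertions about the moments of $W$ follow.

The change of measure gives (6) with
$$\log\Pi=\psi(\lambda)-\lambda\psi'(\lambda)=\psi(1)-\psi'(\lambda)+O(x^2(\lambda-1)^2).$$
The last error is $O(L)$. Moreover $\chi e^Y=1+u-\frac13u^31_{\{p>3\}}+O(|u|^p)$, and $\mu=O(L)$ if $p\le3$. Hence $\psi(1)+\mu=-\kappa n\tau^3+O(L)$, as required.

By the Berry–Esseen theorem, the left side of (7) is $\Psi(\lambda\sigma_W)+O(\delta/x)$. This proves (7). ∎

For a kernel $f$ in (3), let $f_1(y)=E_Qf(y,X_2,\dots,X_m)$. Put $\varrho(y)=\|r(y,\cdot)\|_2$, so that $\|\varrho\|_p\le C$.

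**Lemma 5.** *Under every $Q=Q_\theta^\pm$:*

*(a) $|f_1|\le C\tau\varrho$. For $G\in\{D,B_3\}$, $|E_QG|\le Cx^2\tau$ and $\operatorname{Var}_QG\le Cx^2\tau^2$.*

*(b) For $j=1,2$, $|E_QB_j|\le Cx^2\delta$ and $\operatorname{Var}_QB_j\le CL$.*

*(c) Put $v_i'=E_Q[v_i\mid X_i]$ and $\mathbf v''=\mathbf v-\mathbf v'$. Then $E_Q|\mathbf v'|^2\le Cx^2\tau^2$ and $E_Q|\mathbf v''|^2\le C\tau^2$.*

*If $Q$ is central, then also:*

*(d) $|E_QF-\mu|\le CL$ and $\operatorname{Var}_QF\le C\tau^2(1+L)$. The kernel of $F$ satisfies $\|f_1\|_2\le C\tau^{p/2}$.*

*Proof.* (a) Let $\varphi=w-1$ and $\tilde\varphi=baw$. Both have $L^2(P)$ norm $O(\tau)$. With subscripts indicating the argument, the kernels of $D$ and $B_3$ multiplied by the product density are
$$r\prod_j(1+\varphi_j)\qquad\text{and}\qquad r\sum_l\tilde\varphi_l\prod_{j\ne l}(1+\varphi_j).\tag{8}$$
Expand the products. Terms with at most one factor $\varphi$ or $\tilde\varphi$ have $P$-mean zero, since $E[r\mid X_j]=0$. A term with $k$ factors has mean $O(\tau^k)$, by Cauchy–Schwarz and independence. Thus $E_Qf=O(\tau^2)$.

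The same expansion in the variables $2,\dots,m$ gives $|f_1|\le C\tau\varrho$. Hoeffding's variance formula gives
$$\operatorname{Var}_Q\big(\tfrac{n\tau}mU_n(f)\big)\le C(x^2\|f_1\|_2^2+\tau^2),\tag{9}$$
which completes (a).

(b) Each summand $d\in\{a^2,au\}$ satisfies $0\le d\le\min(u^2,2|u|)$, so $Ed^2\le C\tau^p$. By (5), $|dw-u^2|\le Cu^2(|a|+\tau)$, and this has mean $O(\tau^2\delta)$.

(c) By (a), $|v_i'|\le C\tau^2\varrho(X_i)$. Given $X_i$, the variable $\rho_i$ is a U-statistic with variance at most $C\varrho(X_i)^2/n$.

(d) We have $\min(u^2,|u|)\le|u|^{p/2}$, $|\lambda-1|\le C\tau^{p/2-1}$, and $|M-1|+|b-1|\le C\tau^2$. Hence
$$\|\varphi-u\|_2+\|\tilde\varphi-u\|_2\le C\tau^{p/2}.$$
Each two-factor term in (8) therefore has mean $\tau^2\eta+O(\tau^{1+p/2})$. There are $\binom m2$ such terms in the first expression and $m(m-1)$ in the second. So $E_QF=\mu+O(n\tau^{2+p/2})=\mu+O(L)$.

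In $f_1(y)$, the one-factor terms combine to
$$E\Big[r(y,\cdot)\sum_{l\ge2}\big(\varphi_l-\tilde\varphi_l-ba(y)\varphi_l\big)\Big].$$
Thus $|f_1|\le C\varrho\,(\tau^{p/2}+\tau|a|)$. Since $a$ is bounded and $2p/(p-2)\ge p$, Hölder's inequality gives
$$\|\varrho a\|_2\le\|\varrho\|_p\|a\|_{2p/(p-2)}\le C\tau^{p/2-1}.$$
This bounds $\|f_1\|_2$, and (9) bounds the variance. ∎

In particular, $E_QB_j^2\le Cx^2L$ for $j=1,2,3$.

## 4. Randomized concentration and bounded thresholds

Under $Q=Q^\pm_\theta$, let $Z=\sum\xi_i$, where the $\xi_i=\xi(X_i)$ are centered and $\operatorname{Var}_QZ=1$. For a statistic $G$, let $G^{(i)}$ be its value when $X_i$ is replaced by an independent copy. Define the subadditive quantity
$$\partial G=\sum_iE_Q|\xi_i|\,|G-G^{(i)}| .$$

**Lemma 6.**

*(a) For $G\ge0$ and real $t$,*
$$Q(|Z-t|\le G)\le C\Big(\sum E_Q|\xi_i|^3+E_QG+\partial G\Big).$$

*(b) Let $G$ be a 1-Lipschitz function of a vector $V$ whose coordinates are sums of functions of at most $m$ observations. Then $\partial G\le(2mE_Q|V-E_QV|^2)^{1/2}$.*

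*(c) If $x|\xi|w\le C(|a|+\tau)$, then $\partial(B_j^2/x^2)\le CL$ for $j=1,2$.*

*Proof.* (a) This is a form of [13, Theorem 4.1]. We derive it from [3, Theorem 2.1], which gives
$$\sup_t|Q(Z\pm G\le t)-\Phi(t)|\le6.1\sum E_Q|\xi_i|^3+E_Q|Z|G+\partial G .$$
Let $\zeta$ be the clipping of the identity to $[-1,1]$. Then $|Z|\le1+Z\zeta(Z)$, and
$$E_QZ\zeta(Z)G=\sum_iE_Q\,\xi_i\{\zeta(Z)G-\zeta(Z-\xi_i)G^{(i)}\}\le\partial G+E_QG .$$
Now write $Q(|Z-t|\le G)=Q(Z-G\le t)-Q(Z+G<t)$.

(b) By Cauchy–Schwarz, $(\partial G)^2\le\sum_iE_Q|V-V^{(i)}|^2$. In terms of the Hoeffding components $V_I$, this sum equals $2\sum_I|I|E_Q|V_I|^2$. Only sets with $|I|\le m$ occur.

(c) Let $d_i$ be the $i$th summand of $B=B_j$, and let $d_i'$ be its replacement. Then
$$|B^2-(B^{(i)})^2|\le d_i^2+d_i'^2+2(d_i+d_i')|B-d_i| .$$
The last factor is independent of $(\xi_i,d_i,d_i')$ and has mean at most $Cx\sqrt L$. The hypothesis gives
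$$xE_Q|\xi_i|(d_i^2+d_i'^2)\le C\tau^p,\qquad xE_Q|\xi_i|(d_i+d_i')\le C\tau^2\delta .$$
Hence $\partial(B^2/x^2)\le Cx^{-3}(L+x^3\delta\sqrt L)\le CL$. ∎

For a central $Q$ we take $\xi=(Y-E_QY)/\sigma_W$. By (5), it satisfies the hypothesis of (c). Put $\Delta_0=|F-\mu|+2m\tau|D|$. Lemmas 4–6 give, for any statistic $G\ge0$,
$$Q(|W|\le G)\le\frac Cx(\delta+E_QG+\partial G),\qquad E_Q\Delta_0+\partial\Delta_0\le C\mathcal E.\tag{10}$$

**Proof of Theorem 1 for thresholds $y\in[0,1]$.** Use the notation above with $x=1$ and $Q=P$. Outside an event of probability $O(L)$ we have $\mathbf a=\mathbf u$. In that case $\big||\mathbf u|-1-B_1/2\big|\le B_1^2$, and (4) gives
$$\Big|\tau\Big(\sum z_i-y|z|\Big)-S_y\Big|\le G,$$
where
$$S_y=\sum(a_i-ya_i^2/2)-y/2,\qquad G=2|D|+|\mathbf v|+B_1^2 .$$
The sum $S_y$ has mean $-y+O(\delta)$, variance $1+O(\delta)$ and Lyapunov ratio $O(\delta)$. With $Z$ its standardization, Lemmas 5 and 6 give $EG+\partial G\le C\mathcal E$. Therefore $P(|S_y|\le G)\le C\mathcal E$, and
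$$P(T^*\ge y)=P(S_y\ge0)+O(\mathcal E)=1-\Phi(y)+O(\mathcal E).$$
Here $\mathcal E=o(1)$, so both parts of Theorem 1 follow for these thresholds. ∎

## 5. Proof of Theorem 1(a)

Let $x\ge1$, and let $Q$ be central with sign $-$ and shift $s$. Put
$$G=\Delta_0+|\mathbf v'|^2+|\mathbf v''| .$$
Under $Q$ we have $|\xi|\le C$. Since $|\mathbf v'|^2$ is a sum of independent nonnegative terms, $\partial|\mathbf v'|^2\le CE_Q|\mathbf v'|^2\le CL$. Lemma 5(c), Lemma 6(b) and (10) now give
$$E_QG\le C\mathcal E,\qquad Q(|W|\le G)\le C\mathcal E/x,\qquad Q(|\mathbf v''|>1)\le C\tau^2\le C\mathcal E/x .$$
By Lemma 3(a), $T^*\ge x$ holds $Q$-almost surely on $\{W+s>G,\ |\mathbf v''|\le1\}$.

First take $s=0$. By (6) and (7),
$$P(T^*\ge x)\ge\Pi\,\Psi(x)(1-C_1\mathcal E).$$
This proves the assertion if $\mathcal E\le1/(2C_1)$.

Suppose instead that $\mathcal E>1/(2C_1)$. Since $\tau=o(1)$, we have $\mathcal E\le2L$. Take $s=A\mathcal E$, where $A\ge2C_1$ is a constant to be chosen. This shift is admissible because $L=o(x\sqrt L)$.

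Let $\omega=\min(s/x,1)$, so that $\omega\ge1/x$. With constants independent of $A$,
$$Q(0<W\le s)\ge c\omega-C\delta/x,$$
$$Q(W>0,\ W+s\le G)\le\min\{Q(|W|\le G),\,Q(G\ge s)\}\le C\omega/A .$$
The quantity $\delta/x+\tau^2$ is both $o(1)$ and at most $2\mathcal E/x$, so it is at most $2\omega/A$. Choosing $A$ large, we obtain
$$Q(0<W\le s,\ T^*\ge x)\ge c\omega/2 .$$
By (6), $P(T^*\ge x)\ge c\,\Pi e^{-2s}\Psi(x)$. Since $\mathcal E$ is bounded below, the factor $c$ is at least $e^{-C\mathcal E}$. ∎

## 6. Tail estimates

From now on assume $(\mathrm K_\alpha)$ and $1\le x\le c_*n^{\alpha/2}$. In this section $Q=Q_\theta^+$ with $0<\theta\le2$, and $\|\cdot\|_{Q,q}$ is the $L^q(Q)$ norm.

**Lemma 7.** *There are functions $H_l(x_1,\dots,x_l)\ge0$, $1\le l\le m$, such that $H\le C(1+\sum_lH_l)$ almost everywhere and*
$$P\big(H_l(x_1,\dots,x_{l-1},X_l)>t\big)\le e^{-t^\alpha}\quad\text{for all }x_1,\dots,x_{l-1}\text{ and }t>0 .$$

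*Proof.* Let $N_l(x_1,\dots,x_l)\ge1$ be the integral of $\exp\{(H/K)^\alpha\}$ over the remaining variables. Set $H_l=(\log_+(N_l/N_{l-1}))^{1/\alpha}$ where both integrals are finite, and $H_l=0$ elsewhere. The tail bound is Markov's inequality. Telescoping gives $(H/K)^\alpha\le\log2+\sum_lH_l^\alpha$ almost everywhere. ∎

**Lemma 8.** *Let $G=\frac{n\tau}mU_n(f)$, with $f$ as in (3). For $2\le q\le n$,*
$$\theta\|G-E_QG\|_{Q,q}\le C\big\{\sqrt q\,x(\|f_1\|_2+\tau^2)+R_q\big\},$$
*where $R_q=(\tau+\sqrt{q/n})(q+\tau q^{1/\alpha})$.*

*Proof.* Below, the letter $\epsilon$ denotes independent random signs.

*Step 1: sums.* Suppose that $|\phi|\le C(1+|g|+H_0)$, where $H_0\ge0$ and $P(H_0>t)\le e^{-t^\alpha}$. We claim that
$$\theta\tau\Big\|\sum_{i\le n}\epsilon_i\phi(X_i)\Big\|_{Q,q}\le C\big\{\sqrt q\,x(\|\phi\|_2+\tau)+q+\tau q^{1/\alpha}\big\}.\tag{11}$$
We use Latała's inequality [11, Corollary 2]: for i.i.d. symmetric $V_i$,
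$$\Big\|\sum_{i\le n} V_i\Big\|_{Q,q}\le C\sup_{2\le t\le q}\frac qt\Big(\frac nq\Big)^{1/t}\|V_1\|_{Q,t}.$$
Put $\phi'=\phi1\{H_0\le\max(1/\tau,|g|)\}$ and $\phi''=\phi-\phi'$.

We have $|\phi'|\le C(1+|u|)/\tau$. By (5), for $t\geq2$,
$$E_Q|\phi'|^t\le C^t\|\phi\|_2^2\,\big(t/(\theta\tau)\big)^{t-2}.$$
So $\phi'$ contributes to the left side of (11) at most
$$Cq\sup_{t\ge2}\big(x^2\|\phi\|_2^2/q\big)^{1/t}\le C(q+\sqrt q\,x\|\phi\|_2).$$

Next, $|\phi''|\le CH_01\{H_0>1/\tau\}$ and $P(H_0>1/\tau)\le C\tau^4$. By Cauchy–Schwarz, $\|\phi''\|_{Q,t}\le Ct^{1/\alpha}\tau^{2/t}$. So $\phi''$ contributes at most
$$C\tau\sup_{2\le t\le q}q\,t^{1/\alpha-1}(x^2/q)^{1/t}.$$
If $x^2/q\le e^t$, the expression under the supremum is at most $eq^{1/\alpha}$. Otherwise $(x^2/q)^{1/t}\le e^{1-t/2}x/\sqrt q$, and the expression is at most $C\sqrt q\,x$. This proves (11).

*Step 2: the linear part.* By Lemma 7, almost everywhere,
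$$|f|\le C|r|\le C\sum_{l\le m}\phi_l,\qquad\phi_l=1+|g(x_l)|+H_l(x_1,\dots,x_l).\tag{12}$$
In particular $\varrho\le C\phi_1$. The linear term of the Hoeffding decomposition of $G$ under $Q$ is $\tau\sum_i(f_1(X_i)-E_Qf)$. Symmetrize it and apply (11) to $\phi=f_1/\tau$, as Lemma 5(a) permits. This gives the required bound for the linear term.

*Step 3: the part of order $k\ge2$.* Let $f_k$ be $f$ with its last $m-k$ variables integrated under $Q$. The canonical kernel of order $k$ is obtained by centering $f_k$ in each variable.

The decoupling inequality [4, Theorem 3.1.1] bounds the $L^q$ norm of a sum over distinct indices by $C_k$ times the norm of the same sum formed from $k$ independent samples. After symmetrizing in each sample, the order-$k$ part of $G$ has norm at most
$$C\tau n^{1-k}\Big\|\sum_{i_1,\dots,i_k\text{ distinct}}\epsilon^1_{i_1}\cdots\epsilon^k_{i_k}f_k(X^1_{i_1},\dots,X^k_{i_k})\Big\|_{Q,q}.$$

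Integrating (12) gives $|f_k|\le C\sum_{l\le k}\phi_l$. After a change on a null set, we can therefore write $f_k=\sum_{l\le k}f^{[l]}$ with $|f^{[l]}|\le C\phi_l$ everywhere.

When the signs are independent of $(V_i)$, Khinchin's and Minkowski's inequalities give
$$\Big\|\sum_{i\le n}\epsilon_iV_i\Big\|_{Q,q}\le\sqrt{qn}\,\max_i\|V_i\|_{Q,q}.$$
For the piece $f^{[l]}$, apply this to each index other than $i_l$. What remains is a symmetrized sum of at most $n$ terms over $i_l$. Conditionally on the other samples, (11) applies to it with $\|\phi\|_2\le C$, uniformly by Lemma 7.

Hence $\theta$ times the norm of the order-$k$ part is at most
$$C(q/n)^{(k-1)/2}\big(\sqrt q\,x+q+\tau q^{1/\alpha}\big)\le CR_q .\qquad∎$$

**Corollary 9.** *Let $t\ge1+L$ and $q=8\min(t,x^2)+4\log n$. Then*
$$\theta\|D-E_QD\|_{Q,q}+\theta\|B_3-E_QB_3\|_{Q,q}=o(x\sqrt t+t).$$
*If $Q$ is central, then also*
$$\|F-E_QF\|_{Q,q}+\tau\|D-E_QD\|_{Q,q}=o(t).$$

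*Proof.* We have $2\le q\le n$. We first show that $R_q=o(t)$. Note that $t\ge1+n\tau^4\ge n^{1/4}\tau$.

- If $\min(t,x^2)\le\log n$, then $R_q\le C\tau(\log n)^{1+1/\alpha}=o(t)$.
- Otherwise $q\le12\min(t,x^2)$, and $R_q\le Ct(\tau+x^{2/\alpha}/n)=o(t)$.

The second case is where the range $x\le c_*n^{\alpha/2}$ is used.

It follows that $\tau q=o(t)$, and so $\tau\sqrt q=o(\sqrt t)$. Now apply Lemma 8 with Lemma 5(a) and (d), using $x\tau^{p/2}=\tau\sqrt L$ and $x\tau\le\sqrt L\le\sqrt t$. ∎

We also need tail bounds for $B_1$ and $B_2$ that retain a factor $L$. Let $B$ be the centered sum of $n$ independent copies of $d\ge0$. Suppose that $\gamma>0$ and $n\gamma^2E[d^2e^{\gamma d}]\le\beta$. Then $Ee^{\pm\gamma B}\le e^\beta$. Markov's inequality for $\cosh(\gamma B)-1$ gives
$$\Pr(\gamma|B|\ge y)\le C\beta e^{\beta-y},\qquad y\ge1/2.\tag{13}$$
Under $Q_\theta^+$, take $\gamma=\theta/2$ and $d\in\{a^2,au\}$. Since $d\le2|u|$, (5) allows $\beta=C\theta^2L$. Thus
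$$Q\big(\theta|B_j-E_QB_j|\ge y\big)\le C\theta^2Le^{CL-y/2},\qquad y\ge1,\ j=1,2.\tag{14}$$

## 7. Proof of Theorem 1(b)

Only the upper bound for $x\geq 1$ remains. Let $\varepsilon=1/256$ and $\mathcal G=\{|B_1|\le\varepsilon x^2\}$.

**Step 1: the complement of $\mathcal G$.** We have $EB_1=o(x^2)$. Apply (13) under $P$ with $d=a^2\le4$ and $\gamma=4/\varepsilon$. This gives
$$P(\mathcal G^c)\le CLe^{CL-2x^2}\le C\mathcal Ee^{-x^2}.\tag{15}$$

**Step 2: very negative $S$.** For $\theta=2^{-j}$, $j\ge0$, let $Q=Q_\theta^+$ and
$$\mathcal A_\theta=\mathcal G\cap\{T^*\ge x,\ -2x^2\le\theta S<-x^2\}.$$
On this event, Lemma 3(b) gives $\theta(2|D|+2|B_3|+\varepsilon|B_2|)\ge x^2$. The $Q$-means of $D$, $B_3$ and $B_2$ are $o(x^2)$. So at least one of the following holds:
$$\theta|D-E_QD|\ge x^2/8,\qquad\theta|B_3-E_QB_3|\ge x^2/8,\qquad\theta|B_2-E_QB_2|\ge64x^2 .$$

By (14), the third event has $Q$-probability at most $C\theta Le^{-4x^2}$.

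Each of the first two has probability at most $n^{-4}e^{-8x^2}$, by Markov's inequality and Corollary 9 with $t=2x^2$. Each also has probability at most $C\theta^2$, by Chebyshev's inequality. The geometric mean of these bounds is $C\theta n^{-2}e^{-4x^2}$.

By Jensen's inequality, $M_+(\theta)^n\le M_+(1)^{n\theta}\le e^{x^2}$. Hence
$$P(\mathcal A_\theta)\le e^{3x^2}Q(\mathcal A_\theta)\le C\theta\mathcal Ee^{-x^2}.$$
Summing over $j$ gives
$$P(T^*\ge x,\ S<-x^2,\ \mathcal G)\le C\mathcal Ee^{-x^2}.\tag{16}$$

**Step 3: the main event.** Now let $Q$ be central, with sign $+$ and $s=0$. Put
$$\Delta=\Delta_0+x^{-2}|B_1|(|B_2|+|B_3|),\qquad t_0=A(1+L),$$
where $A\ge1$ is a large constant.

On $\mathcal A=\mathcal G\cap\{T^*\ge x,\ S\ge-x^2\}$, Lemma 3(b) and $\mu=o(x^2)$ give $-W\le\min(\Delta,2x^2)$. By (6) and (7),
$$\frac{P(\mathcal A)}\Pi\le\Psi(x)(1+C\delta)+e^{2t_0}Q\big(|W|\le\min(\Delta,t_0)\big)+I,\tag{17}$$
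where
$$I=E_Q\big[e^{2\min(\Delta,2x^2)};\ \Delta>t_0,\ \mathcal G\big].$$

For the middle term, note that
$$\min(\Delta,t_0)\le G:=\Delta_0+(B_1^2+B_2^2)/x^2+\min(B_3^2/x^2,t_0).$$
The last summand is a $2\sqrt{t_0}/x$-Lipschitz function of $B_3$. Lemmas 5 and 6 and (10) give $E_QG+\partial G\le C\sqrt{t_0}\,\mathcal E$. So the middle term of (17) is at most $Ce^{CL}\mathcal E/x$.

**Step 4: the integral $I$.** We claim that
$$Q(\Delta>t,\ \mathcal G)\le C\frac{\mathcal E}x\,e^{-3\min(t,2x^2)},\qquad t\ge t_0.\tag{18}$$
On $\mathcal G$ we have
$$\Delta-\Delta_0\le\min\Big\{2x^{-2}\max_jB_j^2,\ 2\varepsilon\max_j|B_j|\Big\}.$$
So on the event in (18), either $\Delta_0>t/2$ or
$$\max_j|B_j|>\max(x\sqrt t/2,\,64t)\ge2y,\qquad y:=x\sqrt t/8+16t .$$
For $A$ large, Lemma 5 gives
$$|E_QF-\mu|+2m\tau|E_QD|\le t/4,\qquad |E_QB_j|\le Cx\sqrt L\le y .$$

By Corollary 9 and Markov's inequality, the events $\{\Delta_0>t/2\}$ and $\{|B_3|>2y\}$ each have probability at most $n^{-4}e^{-8\min(t,x^2)}$. For $j=1,2$ and $A$ large, (14) and $\lambda\geq1/2$ give
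$$Q(|B_j|>2y)\le CLe^{CL-y/4}\le CLe^{-x/32}e^{-3t}.$$
This proves (18). Integration by parts then yields $I\le C\mathcal E/x$.

**Conclusion.** Since $\log\Pi=-x^2/2+o(x^2)$, we have $e^{-x^2}\le C\Pi\Psi(x)$. Combining (15)–(17),
$$P(T^*\ge x)\le\Pi\Psi(x)\big(1+C\mathcal Ee^{CL}\big)\le(1-\Phi(x))\exp\{-\kappa x^3/\sqrt n+C'\mathcal E\}.\qquad∎$$

## 8. Proof of Theorem 2

Since $T_n$ is scale invariant, we need not normalize $Eg^2$.

**Parts (a) and (b).** Let $X=(e,V)$, where $e$ is uniform on $\{-1,0,1\}$ and $V$ is an independent symmetric integer variable with finite variance. Put
$$Z=1-e+(1-e^2)V,\qquad h(X_1,X_2)=e_1Z_2+e_2Z_1 .$$
Then $Ee=0$ and $EZ=1$. So $Eh=0$ and $g(X)=e$.

Let $\nu=\lfloor n/3\rfloor$, and consider the event on which:

- $e_1=0$;
- exactly $\nu$ of the $e_i$ equal $1$, and exactly $\nu$ equal $-1$;
- $\sum_iZ_i=0$.

By Stirling's formula, the first two requirements have probability at least $c/n$. Given the $e_i$, Chebyshev's inequality shows that $|\sum_{i\ge2}(1-e_i^2)V_i|\le n$ with probability at least $1/2$. The third requirement then prescribes one value of $V_1$ in $[-2n,0]$. So the event has probability at least
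$$cn^{-1}\min_{|j|\le2n}P(V=j).$$

On this event $\sum e_i=\sum Z_i=0$. Hence
$$q_i=-\frac{2e_iZ_i}{n-1}=\frac4{n-1}1\{e_i=-1\},\qquad T_n=\frac{n-2}2\sqrt{\frac\nu{(n-1)(n-\nu)}}\sim\sqrt{n/8}.$$
In particular $T_n\ge\sqrt n/3$ for large $n$.

Finally, $|h|\le4+|V_1|+|V_2|$. For (a), take $P(V=j)\propto\exp(-|j|^\alpha)$. For (b), take $P(V=j)\propto(1+|j|)^{-k-2}$.

**Part (c).** Choose an integer $d\ge2$ with $1+1/d\le\gamma$. Let $X$ be symmetric, with $P(|X|=j^d)\propto j^{-N}$ for integers $j\ge1$. Define
$$h(y,y')=y+y'-|y|^{1+1/d}\operatorname{sgn}(yy')\,1\{|y|=|y'|\}.$$
Then $g(y)=y$ and $|h|\le3\max(|y|,|y'|)^\gamma$. For $N$ large, $E|h|^k<\infty$.

Consider the event
$$X_1=X_2=n^d,\qquad\sum_{i\ge3}X_i^2\le Cn,\qquad\sum_{3\le i<j}h(X_i,X_j)^2\le Cn^2 .$$
For $C$ large, it has probability at least $cn^{-2N}$. On it, $|X_i|<n^d$ for all $i\ge3$ once $n$ is large.

The large terms in $q_1$ and $q_2$ cancel exactly:
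$$q_1=q_2=\frac1{n-1}\sum_{i\ge3}X_i=O(1).$$
Put $t=2n^d/(n-1)\ge2n$. For $i\ge3$,
$$(n-1)(q_i-t)=2X_i+\sum_{j\ge3,\,j\ne i}h(X_i,X_j).$$
By Cauchy–Schwarz, $(q_1,\dots,q_n)$ is within Euclidean distance $O(\sqrt n)=o(t)$ of $t(0,0,1,\dots,1)$. Therefore $U_n\sim t$ and $\sum(q_i-U_n)^2\sim2t^2$. It follows that $T_n\sim n/\sqrt8$, which proves (c). ∎
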